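\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bn}{\mathbf n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
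\renewcommand{\Cap}{\operatorname{Cap}}
\DeclareMathOperator{\supp}{supp}

\title[Optimal capacitary Fujita criteria on graphs]
{Resistance Profiles and Optimal Capacitary Fujita Criteria on Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the inequality $\partial_tu-\Delta u\ge u^q$ on an infinite
weighted graph. Gu, Hao, Huang and Sun proved a nonexistence criterion in
which a volume integral is enhanced by the logarithm of a
volume-to-capacity ratio. We determine which functions can replace the
logarithm: $\Phi(s)=O(s^{q-1})$ is necessary and sufficient for $1<q<2$,
and $\int^\infty\Phi(s)s^{-2}\dd s<\infty$ for $q\ge2$. The proof rests on
two-sided, metric-free estimates for the $L^q$-energy of the heat kernel.
For $q>2$ we also prove a converse that assumes no heat-kernel bound. If the
vertex measure is bounded below, a Dini condition on the effective
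resistances from a single vertex yields global solutions. This condition is
necessary for regular resistance profiles, and it determines the Fujita
exponent of every recurrent graph whose vertex measure is bounded below.
On arbitrary weighted half-lines we obtain an exact series test for all
$q>1$. Finally, we show that for no $q>1$ does finite heat energy by itself
imply existence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

On $\mathbb R^N$, the equation $\partial_tu-\Delta u=u^q$ with $q>1$ has a
positive global solution exactly when $q>1+2/N$
\cite{Fujita66,Hayakawa73,KST77}. Gu, Hao, Huang and Sun \cite{GHHS} found a
form of the nonexistence statement that holds on every weighted graph with a
proper adapted metric. If $M(r)$ is the volume of a ball and $\cC(r)$ the
capacity of the annulus with radii $r$ and $2r$, their criterion reads
\begin{equation}\label{eq:old}
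 \int_1^\infty\frac{r}{M(2r)^{q-1}}
 \log\Bigl(1+\frac{M(2r)}{r^2\cC(r)}\Bigr)\dd r=\infty .
\end{equation}
It contains the volume test $\int^\infty rM(r)^{1-q}\dd r=\infty$. In the
other direction, they construct global solutions from a heat-kernel upper
bound that is uniform in the target vertex.

Our aim is to find the optimal form of \eqref{eq:old}, and to decide how
much of the converse survives when no heat-kernel bound is assumed.

Throughout, a \emph{weighted graph} is an infinite, connected, locally finite
simple graph $(V,E)$ with conductances $\mu_{xy}=\mu_{yx}>0$ on its edges and
a vertex measure $\nu:V\to(0,\infty)$. We put $\mu_{xy}=0$ for non-adjacent
vertices and
\[
 \Delta f(x):=\frac1{\nu(x)}\sum_{y\sim x}\mu_{xy}\bigl(f(y)-f(x)\bigr),
 \qquad
 \cE(f):=\sum_{\{x,y\}\in E}\mu_{xy}\bigl(f(x)-f(y)\bigr)^2 .
\]
This $\Delta$ is the variable-speed operator written $\Delta_\sigma$ in
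\cite{GHHS}. We call the inequality
\begin{equation}\label{eq:ineq}
 \partial_tu-\Delta u\ge u^q\qquad\text{on }(0,\infty)\times V
\end{equation}
\emph{solvable} if it holds pointwise for some finite $u\ge0$,
$u\not\equiv0$, that is $C^1$ in $t$. No initial trace is required.
Solvability is equivalent to the existence of positive global solutions of
the Cauchy problem for $\partial_tu-\Delta u=u^q$ with small point-source
data; see Proposition~\ref{prop:known}.

Fix $o\in V$. Let $P_t$ be the minimal heat semigroup and $p(t,x,y)$ its
kernel with respect to $\nu$. We write
\[
 p_t(x):=p(t,o,x),\qquad
 g(x):=\int_0^\infty p_t(x)\dd t,\qquad
 \cH_q:=\int_0^\infty\sum_{x\in V}p_t(x)^q\nu(x)\dd t .
\]
The graph is recurrent when $g\equiv\infty$. It is shown in \cite{GHHS} that
\eqref{eq:ineq} is not solvable if $\cH_q=\infty$.

Let $\ell_0(V)$ denote the finitely supported functions. For finite $A$ and
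$v>0$, define
\begin{align*}
 \Cap(A)&:=\inf\{\cE(f):f\in\ell_0(V),\ f=1\text{ on }A\},\\
 \cR(v)&:=\sup\bigl\{f(o)^2/\cE(f):0\ne f\in\ell_0(V),\
 \nu(\supp f)\le v\bigr\},
\end{align*}
with $\sup\emptyset=0$. Thus the \emph{resistance profile} $\cR(v)$ is the
supremum of the effective resistances between $o$ and $V\setminus D$ over
finite sets $D\ni o$ with $\nu(D)\le v$.

Some statements involve a metric. Edge lengths $\rho:E\to(0,\infty)$ are
\emph{adapted} if
\begin{equation}\label{eq:adapted}
 \sum_{y\sim x}\mu_{xy}\rho(x,y)^2\le\nu(x),\qquad x\in V,
\end{equation}
and their path metric $d$ is \emph{proper} if all the balls
$B_r:=\{x:d(o,x)\le r\}$ are finite. In that case we set
\begin{gather*}
 M(r):=\nu(B_r),\qquad
 \cC(r):=\inf\{\cE(f):f=1\text{ on }B_r,\ f=0\text{ off }B_{2r}\},\\
 \Theta(r):=\frac{M(2r)}{r^2\cC(r)}.
\end{gather*}
A linear radial cutoff and \eqref{eq:adapted} show that $\Theta(r)\ge1$.

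The first theorem computes the heat energy up to constants on every weighted
graph. Infinite values are allowed.

\begin{theorem}\label{thm:energy}
The following hold with constants depending only on $q$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $1<q<2$, then
\begin{equation}\label{eq:wolff}
 \cH_q\asymp\cJ_q:=\int_0^\infty t^{1-q}\,P_t(g^{q-1})(o)\dd t,
\end{equation}
and, for every proper adapted path metric,
\begin{equation}\label{eq:purecap}
 \cH_q\gtrsim\int_0^\infty\frac{r^{3-2q}}{\Cap(B_r)^{q-1}}\dd r .
\end{equation}
\item $\cH_2=g(o)/2$.
\item If $q>2$, then
\begin{equation}\label{eq:profile}
 \cH_q\asymp\int_0^\infty p_t(o)^{q-1}\dd t
 \asymp\int_0^\infty\frac{\cR(v)}{v^{q-1}}\dd v .
\end{equation}
\end{enumerate}
If any of these quantities is infinite in its range of $q$, then
\eqref{eq:ineq} is not solvable.
\end{theorem}

Part (b) is just the semigroup identity. No volume appears in
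\eqref{eq:purecap}. For $q<2$ this estimate implies the resolvent--capacity
estimate of \cite[Theorem~1.1]{GHHS}, since the $\lambda$-capacities used
there dominate $\Cap$. For $q\ge2$ our bounds are two-sided.

We now state the optimal form of \eqref{eq:old}. A \emph{gauge} is a
nondecreasing function $\Phi:[1,\infty)\to(0,\infty)$ such that $\Phi(s)/s$
is nonincreasing. Put
\[
 \cI_\Phi:=\int_1^\infty\frac{r}{M(2r)^{q-1}}\,\Phi\bigl(\Theta(r)\bigr)\dd r .
\]

\begin{theorem}\label{thm:gauge}
For $q>1$ and a gauge $\Phi$, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item On every weighted graph with a proper adapted path metric,
$\cI_\Phi=\infty$ implies that \eqref{eq:ineq} is not solvable.
\item There is $c=c(q,\Phi)>0$ such that $\cH_q\ge c\,\cI_\Phi$ on every
such graph.
\item The gauge satisfies
\[
 \sup_{s\ge1}\frac{\Phi(s)}{s^{q-1}}<\infty\quad\text{if }1<q<2,
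 \qquad
 \int_1^\infty\frac{\Phi(s)}{s^2}\dd s<\infty\quad\text{if }q\ge2 .
\]
\end{enumerate}
If $q\ge2$ and $\sup\rho<\infty$, the conclusions of \textnormal{(i)} and
\textnormal{(ii)} also hold for $\Phi(s)=s$, with $c$ depending on $q$ and
$\sup\rho$.
\end{theorem}

\begin{remark}
Criterion \eqref{eq:old} is the case $\Phi(s)=\log(1+s)$. The improvement
changes the range of exponents. Suppose that $\rho$ is bounded,
$M(r)\asymp r^D$, and $\cC(r)\asymp r^\kappa$ with $D>0$ and $\kappa<D-2$.
Then \eqref{eq:old} holds only for $q\le1+2/D$. Theorem~\ref{thm:gauge} gives
nonexistence in the strictly larger range
\[
 q\le1+\frac2{\kappa+2}\quad(\kappa\ge0),
 \qquad\qquad
 q\le2-\frac\kappa D\quad(\kappa<0).
\]
\end{remark}

For $q>2$, Theorem~\ref{thm:energy} shows that solvability requires
$v^{2-q}\cR(v)$ to be integrable against $\dd v/v$. The next result says that
integrability of its decreasing envelope is sufficient. It needs no metric,
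no doubling or Poincar\'e inequality, and no off-diagonal information.

\begin{theorem}\label{thm:converse}
Let $q>2$ and $\inf_V\nu>0$. Then \eqref{eq:ineq} is solvable if
\begin{equation}\label{eq:diniR}
 \int_1^\infty\Bigl(\sup_{w\ge v}\frac{\cR(w)}{w^{q-2}}\Bigr)\frac{\dd v}v
 <\infty,
\end{equation}
and also if
\begin{equation}\label{eq:dinib}
 \int_1^\infty\Bigl(\sup_{s\ge t}s\,p_s(o)^{q-1}\Bigr)\frac{\dd t}t<\infty .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:exact}
Assume $\inf_V\nu>0$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Let $q>2$, and suppose that $v^{2-q}\cR(v)$ is comparable, for large
$v$, to a monotone function. Then \eqref{eq:ineq} is solvable if and only if
$\int^\infty\cR(v)v^{1-q}\dd v<\infty$.
\item If the graph is recurrent, its Fujita exponent is
\[
 q_F=2+\limsup_{v\to\infty}\frac{\log\cR(v)}{\log v}.
\]
That is, \eqref{eq:ineq} is solvable for $q>q_F$ and is not solvable for
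$1<q<q_F$.
\item If the graph is transient, \eqref{eq:ineq} is solvable for every $q>2$.
\end{enumerate}
\end{corollary}

The assumption $\inf_V\nu>0$ holds for the normalized and the combinatorial
Laplacian of every unweighted graph. On half-lines all restrictions can be
removed.

\begin{theorem}\label{thm:halfline}
Let $V=\mathbb N_0$, let the edge $\{n,n+1\}$ have an arbitrary resistance
$R_n=1/\mu_{n,n+1}$, let $\nu$ be arbitrary, and put
$M_n:=\nu(\{0,\dots,n\})$. For every $q>1$, inequality \eqref{eq:ineq} is
solvable if and only if
\[
 \sum_{n=0}^\infty R_nM_n^{2-q}<\infty .
\]
\end{theorem}

At $q=2$ this series tests transience. At the excluded value $q=1$ it is the
test for stochastic incompleteness \cite{KLW13}.

These results suggest that solvability might always be equivalent to
$\cH_q<\infty$, a point left undecided in \cite{GHHS}. This is false for
every $q$.

\begin{proposition}\label{prop:counter}
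\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For every $q>1$ there is a weighted tree with $\nu\ge1$ and
$\cH_q<\infty$ on which \eqref{eq:ineq} is not solvable.
\item There is a weighted tree with $\cR\le2$ on which \eqref{eq:ineq} is not
solvable for any $q>1$.
\end{enumerate}
All these trees carry proper adapted path metrics.
\end{proposition}

Hence neither the envelope nor the lower bound on $\nu$ can be omitted from
Theorem~\ref{thm:converse}. For $q\le2$ we claim no converse beyond
Theorem~\ref{thm:halfline}.

The closest earlier work is \cite{GHHS}, which builds on the elliptic paper
\cite{GHHSe}. From it we take the reduction to $\cH_q$ and the idea of
estimating $\cH_q$ through resolvents and capacities. Earlier results on
manifolds and graphs include \cite{MMP17,LinWu17}. More recently, Qin and Sun
\cite{QS} proved the integral volume test on complete manifolds, also for the
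$p$-Laplacian, and Cheng \cite{Cheng} treated fractional elliptic
inequalities. These are volume criteria. Their proofs use Caccioppoli
estimates in place of flows, as does our Lemma~\ref{lem:cap}. The existence
criteria for power nonlinearities in \cite{Weissler81,GHHS,MP} require
supremum-norm decay of a linear solution, whereas
Theorem~\ref{thm:converse} uses only its value at $o$.

There are three main ingredients. For $q<2$, a balayage inequality separates
early from late visits of the random walk and gives \eqref{eq:wolff}, an
analogue of Wolff's inequality \cite{HW83}. For $q\ge2$, we extend the series
law of Nash-Williams \cite{NW59} to annuli that share long edges. For the
converse, a second-moment argument on excursions from $o$ bounds $p_t^{q-1}$
as a quadratic form, and Jensen's inequality along bridges turns this into a
supersolution. The second-moment argument uses Stein's maximal theorem.
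Maximal inequalities were applied to hitting-time distributions of reversible
chains by Norris, Peres and Zhai \cite{NPZ17}.

Section~\ref{sec:prelim} collects the quoted results and compares resolvents
with the resistance profile. Section~\ref{sec:cap} contains the capacity
estimates. Section~\ref{sec:proofs} proves Theorem~\ref{thm:energy} and the
nonexistence part of Theorem~\ref{thm:gauge}. Section~\ref{sec:converse} is
devoted to the converse, the half-lines and the examples.

\section{Supersolutions, semigroups, and resolvents}\label{sec:prelim}

We use the notation
\[
 \alpha:=q-1,\qquad L:=-\Delta,\qquad b(t):=p_t(o),\qquad
 g_\lambda:=\int_0^\infty e^{-\lambda t}p_t\dd t .
\]
Norms and inner products on $V$ are taken with respect to $\nu$, and
$\cE_\lambda(f):=\cE(f)+\lambda\|f\|_2^2$. The minimal random walk is $X_t$,
and functions vanish at its cemetery state. Recall that $b$ is nonincreasing
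and that
\[
 \|p_t\|_2^2=b(2t),\qquad p_t\le\nu(o)^{-1},\qquad
 \lambda\|g_\lambda\|_1\le1,\qquad g_\lambda\le g_\lambda(o).
\]
For $f\in\ell_0(V)$ one has
\begin{equation}\label{eq:repro}
 \cE_\lambda(g_\lambda,f)=f(o),\qquad f(o)^2\le g_\lambda(o)\,\cE_\lambda(f).
\end{equation}

To \emph{work in $D$}, where $D\ni o$ is finite and connected, means to
replace $L,P_t,p_t,g_\lambda,g$ by their Dirichlet versions on $D$, extended
by zero. Then \eqref{eq:repro} holds for $f$ supported in $D$, including for
$\lambda=0$. The Dirichlet kernels increase to the minimal ones as
$D\uparrow V$.

\subsection{Quoted results}

\begin{proposition}[{\cite[Proposition~2.1, Corollary~2.4 and
Proposition~1.8]{GHHS}}]\label{prop:known}
Let $q>1$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If \eqref{eq:ineq} is solvable, then for all small $a>0$ the equation
$\partial_tu-\Delta u=u^q$ has a positive global classical solution with
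initial value $a\1_{\{o\}}$.
\item If $\cH_q=\infty$, then \eqref{eq:ineq} is not solvable.
\item If $\int_1^\infty\|p_t\|_\infty^{\alpha}\dd t<\infty$, then
\eqref{eq:ineq} is solvable.
\end{enumerate}
\end{proposition}

The proofs of these three statements in \cite{GHHS} do not use a metric. We
also need the analyticity and maximal theorems of Stein
\cite[Chapter~III]{Stein70}, in the form given by Cowling \cite{Cowling83},
which does not require conservativeness. If $e^{-tA}$ is a symmetric
sub-Markovian semigroup and $1<m<\infty$, then
\begin{equation}\label{eq:stein}
 \|tAe^{-tA}f\|_m\le C_m\|f\|_m,\qquad
 \Bigl\|\sup_{t>0}|e^{-tA}f|\Bigr\|_m\le C_m\|f\|_m,
\end{equation}
where $C_m$ depends only on $m$. Since $p_t=(t^{-1}+L)P_tg_{1/t}$, it follows
that
\begin{equation}\label{eq:analytic}
 \|p_t\|_q\lesssim t^{-1}\|g_{1/t}\|_q .
\end{equation}

The next lemma is the classical necessary condition of Fujita and Weissler
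\cite{Fujita66,Weissler81}.

\begin{lemma}\label{lem:necessary}
If \eqref{eq:ineq} is solvable, then
$\sup_{t>0}t\|p_t\|_\infty^\alpha<\infty$.
\end{lemma}

\begin{proof}
Take a positive solution $u$ from Proposition~\ref{prop:known}(a). Fix $T>0$
and $x\in V$, and work in $D\ni x$. By Jensen's inequality,
$y(t):=P_{T-t}\bigl(\1_Du(1+t,\cdot)\bigr)(x)$ satisfies $y'\ge y^q$ on
$[0,T]$. Hence $\alpha Ty(0)^\alpha\le1$. Now use
$y(0)\ge u(1,o)\nu(o)p_T(x)$ and let $D\uparrow V$.
\end{proof}

\subsection{The resistance profile}

For $f\ge0$ on $(0,\infty)$, write
$\bar f(t):=\int_0^\infty e^{-s}f(ts)\dd s$. In particular
$\bar b(t)=t^{-1}g_{1/t}(o)$, and $b\le2\bar b$ by monotonicity. The
following is a metric-free variant of the usual resistance bounds for return
probabilities; compare \cite{BCK05}.

\begin{lemma}\label{lem:profile}
For all $t,v>0$,
\[
 \frac12\min\Bigl\{\frac{\cR(v)}t,\frac1v\Bigr\}
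 \le\bar b(t)\le\frac{\cR(v)}t+\frac1v .
\]
\end{lemma}

\begin{proof}
Let $\lambda=1/t$. In the definition of $\cR(v)$ we may assume that $f(o)=1$
and $0\le f\le1$. Then \eqref{eq:repro} gives
$g_\lambda(o)\ge(\cE(f)+\lambda v)^{-1}$, which yields the lower bound.

For the upper bound, work in $D$ and put $f:=(g_\lambda-t/v)_+$. Since
$\|g_\lambda\|_1\le t$, we have $\nu(\supp f)\le v$. Moreover
$\cE(f)\le\cE_\lambda(g_\lambda,f)=f(o)$. So either $f(o)=0$ or
$f(o)\le f(o)^2/\cE(f)\le\cR(v)$. Thus $g_\lambda(o)\le\cR(v)+t/v$, and we
let $D\uparrow V$.
\end{proof}

\section{Balayage and capacity estimates}\label{sec:cap}

In the first two subsections $1<q<2$, so that $0<\alpha<1$. Set
\[
 N(t):=\ip{p_t}{g^\alpha}.
\]
Then $\bar N(t)=t^{-1}\ip{g_{1/t}}{g^\alpha}$, and
\begin{equation}\label{eq:Nbar}
 \cJ_q=\int_0^\infty t^{-\alpha}N(t)\dd t
 =\frac1{\Gamma(\alpha)}\int_0^\infty t^{-\alpha}\bar N(t)\dd t,
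 \qquad
 t^{-1}\|g_{1/t}\|_q^q\le\bar N(t).
\end{equation}

\subsection{Early and late visits}

We begin with a consequence of the symmetry of balayage.

\begin{lemma}\label{lem:balayage}
Work in $D$. Let $h,w\ge0$ satisfy $Lh\ge0$ and $Lw\ge0$ in $D$, and suppose
that $g\le w$ on a set $S\subset D$. Then
\[
 \ip{p_t}{h\1_S}\le\ip{Lw}{h},\qquad t>0 .
\]
\end{lemma}

\begin{proof}
Let $h_S$ equal $h$ on $S$ and satisfy $Lh_S=0$ on $D\setminus S$. The
maximum principle gives $0\le h_S\le h$, and therefore $Lh_S\ge Lh\ge0$ on
$S$. In particular $P_th_S\le h_S$. Since $Lh_S$ is supported in $S$,
\[
 \ip{p_t}{h\1_S}\le h_S(o)=\ip{g}{Lh_S}\le\ip{w}{Lh_S}
 =\ip{Lw}{h_S}\le\ip{Lw}{h}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:wolff}
For $1<q<2$ one has $\cJ_q\lesssim\cH_q$.
\end{proposition}

\begin{proof}
By monotone convergence it suffices to work in $D$, where $\cJ_q<\infty$.
Concavity gives $L(g^\alpha)\ge0$. For $T>0$ apply
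Lemma~\ref{lem:balayage} with
\[
 h=g^\alpha,\qquad w=2P_Tg,\qquad S=\{x\in D:g(x)\le w(x)\}.
\]
Here $Lw=2p_T$, so $\ip{p_t}{g^\alpha\1_S}\le2N(T)$. The identity
$g=\int_0^Tp_s\dd s+P_Tg$ shows that $g\le2\int_0^Tp_s\dd s$ outside $S$.
Taking $T=Kt$, we obtain
\[
 t^{-\alpha}N(t)\le2t^{-\alpha}N(Kt)
 +(2K)^\alpha\Bigl\langle p_t,
 \Bigl(\frac1{Kt}\int_0^{Kt}p_s\dd s\Bigr)^{\!\alpha}\Bigr\rangle .
\]
Integrate in $t$, and apply the inequalities of H\"older and Hardy in
$L^q(0,\infty)$ at each vertex. For $K\ge1$ this gives
\[
 \cJ_q\le2K^{\alpha-1}\cJ_q+(2Kq/\alpha)^\alpha\,\cH_q .
\]
With $K=4^{1/(1-\alpha)}$ the first term on the right can be absorbed.
\end{proof}

\subsection{The capacity of a ball}

\begin{lemma}\label{lem:cap}
Let $1<q<2$. For every proper adapted path metric and every $r>0$,
\[
 \bar N(r^2)\gtrsim\Cap(B_r)^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Work in $D\supset B_r$. Let $\psi$ equal $1$ on $B_r$, vanish off $D$, and be
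harmonic on $D\setminus B_r$. Then $0\le\psi\le1$, $L\psi\ge0$ in $D$, and
$\cE(\psi)\downarrow\Cap(B_r)$ as $D\uparrow V$. Put $\lambda=r^{-2}$,
$u=g_\lambda$ and $\bar N=\bar N(r^2)$, and let $s>0$.

\emph{Step 1: the mass term.} Apply Lemma~\ref{lem:balayage} with $h=\psi$,
$w=s\1_D$ and $S=\{g\le s\}\cap D$. Since
$\ip{Lw}{\psi}=s\ip{\1_D}{L\psi}=s\cE(\psi)$, we get
$\ip{p_t}{\psi}\le s\cE(\psi)+s^{-\alpha}N(t)$. Integration against
$\lambda e^{-\lambda t}\dd t$ yields
\begin{equation}\label{eq:mass}
 \lambda\ip{u}{\psi}\le s\cE(\psi)+s^{-\alpha}\bar N .
\end{equation}

\emph{Step 2: a Caccioppoli estimate.} Label the ends $x,y$ of each edge so
that $u(x)\ge u(y)$, and write $\nabla f=f(x)-f(y)$. Put
$Q:=\nabla u\,\nabla(u^\alpha)\ge0$. By concavity,
\begin{equation}\label{eq:concave}
 \alpha(\nabla u)^2\le u(x)^{1-\alpha}Q .
\end{equation}
Let $\eta:=\min\{1,d(o,\cdot)/r\}$ and
$\hat\eta:=\max\{\eta(x),\eta(y)\}$. On each edge,
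\[
 \nabla u\,\nabla(\eta^2u^\alpha)
 \ge\hat\eta^2Q-2\hat\eta\,|\nabla\eta|\,u(x)^\alpha\nabla u
 \ge\tfrac12\hat\eta^2Q-\tfrac2\alpha|\nabla\eta|^2u(x)^q ,
\]
where the second inequality uses \eqref{eq:concave}. Since $\eta(o)=0$,
\eqref{eq:repro} gives $\cE(u,\eta^2u^\alpha)\le0$. Let $E'$ be the set of
edges with at least one end outside $B_r$. On $E'$ we have $\hat\eta=1$.
Using $|\nabla\eta|\le\rho/r$, \eqref{eq:adapted} and \eqref{eq:Nbar}, we
conclude that
\begin{equation}\label{eq:cacc}
 \sum_{E'}\mu_{xy}Q\le\frac4{\alpha r^2}\|u\|_q^q\le\frac4\alpha\bar N .
\end{equation}

\emph{Step 3: testing.} Put $\phi:=\min\{1,\psi+u/s\}$. Then
$1=\phi(o)=\cE(u,\phi)+\lambda\ip{u}{\phi}$. As
$\phi\le\psi+(u/s)^\alpha$, estimates \eqref{eq:mass} and \eqref{eq:Nbar}
give
\[
 \lambda\ip{u}{\phi}\le s\cE(\psi)+2s^{-\alpha}\bar N .
\]
An edge with $\nabla\phi\ne0$ has an end at which $\phi<1$. Hence it belongs
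to $E'$ and satisfies $u(y)<s$. If $u(x)\le2s$, then by \eqref{eq:concave}
\[
 \nabla u\,|\nabla\phi|\le\nabla u\,|\nabla\psi|+s^{-1}(\nabla u)^2
 \le s(\nabla\psi)^2+C_qs^{-\alpha}Q .
\]
If $u(x)>2s$, then $\nabla(u^\alpha)\ge(2^\alpha-1)s^\alpha$, so that
$\nabla u\,|\nabla\phi|\le\nabla u\le C_qs^{-\alpha}Q$. Summing over edges and
using \eqref{eq:cacc}, we arrive at
\[
 1\le2s\cE(\psi)+C_qs^{-\alpha}\bar N .
\]
Choose $s=1/(4\cE(\psi))$ and let $D\uparrow V$.
\end{proof}

\subsection{A series law with long edges}

A long edge can meet many annuli, so annular resistances cannot simply be
added. The ratio $\Theta$ controls this overlap.

\begin{lemma}\label{lem:series}
Let $\varphi:[1,\infty)\to(0,\infty)$ be nonincreasing, with
$\int_1^\infty\varphi(s)\dd s/s<\infty$. For every proper adapted path metric
and every $r_0\ge1$,
\[
 \int_1^{r_0}\frac{\varphi(\Theta(r))}{\cC(r)}\frac{\dd r}r
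 \le C_\varphi\,\cR\bigl(M(2r_0)\bigr).
\]
If $\rho\le\ell$, the same holds for $\varphi\equiv1$ with the constant
$\log(2+\ell)$.
\end{lemma}

\begin{proof}
Work in $D=B_{2r_0}$, so that $\cE(g)=g(o)\le\cR(M(2r_0))$. For
$1\le r\le r_0$, let $\psi_r$ be the minimizer for $\cC(r)$, and let $E_r$ be
the set of edges on which it is not constant. By \eqref{eq:repro},
\begin{equation}\label{eq:flux}
 1\le\sum_{e\in E_r}\mu_e|\nabla_eg|\,|\nabla_e\psi_r| .
\end{equation}
Let $d_e$ be the larger of the distances from $o$ to the ends of $e$. Every
$e\in E_r$ has $d_e>r$ and has an end in $B_{2r}$.

Call $e\in E_r$ \emph{long} if $d_e>4r\Theta(r)$. A long edge has
$\rho_e\ge d_e-2r\ge d_e/2$, so \eqref{eq:adapted} gives
\[
 \sum_{e\text{ long}}\mu_e\frac{d_e}r
 \le\sum_{e\text{ long}}\frac{\mu_e\rho_e^2}{r^2\Theta(r)}
 \le\frac{M(2r)}{r^2\Theta(r)}=\cC(r).
\]
Put $\kappa_e=d_e/r$ for long edges and $\kappa_e=1$ otherwise. Since
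$|\nabla_e\psi_r|\le1$, we have
$\sum_{E_r}\mu_e\kappa_e|\nabla_e\psi_r|^2\le2\cC(r)$. For both kinds of
edges, $\varphi(\Theta(r))/\kappa_e\le\omega(d_e/r)$, where
\[
 \omega(s):=\varphi(\max\{1,s/4\})+\varphi(1)/s .
\]
Cauchy's inequality in \eqref{eq:flux} therefore yields
\[
 \frac{\varphi(\Theta(r))}{\cC(r)}
 \le2\sum_{e:\,d_e>r}\mu_e|\nabla_eg|^2\,\omega(d_e/r).
\]
Integration against $\dd r/r$ proves the claim, with
$C_\varphi=2\int_1^\infty\omega(s)\dd s/s$.

If $\rho\le\ell$, then $r<d_e\le(2+\ell)r$ on $E_r$. In this case we integrate
the inequality $\cC(r)^{-1}\le\sum_{E_r}\mu_e|\nabla_eg|^2$, which follows
directly from \eqref{eq:flux}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of the heat-energy estimates}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
(a) By \eqref{eq:analytic} and \eqref{eq:Nbar},
$\|p_t\|_q^q\lesssim t^{-\alpha}\bar N(t)$, and hence $\cH_q\lesssim\cJ_q$.
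Proposition~\ref{prop:wolff} gives the reverse bound. Estimate
\eqref{eq:purecap} follows from \eqref{eq:Nbar} and Lemma~\ref{lem:cap} after
the substitution $t=r^2$.

(b) Integrate $\|p_t\|_2^2=b(2t)$.

(c) Now $\alpha>1$. Jensen's inequality for the subprobability measure
$p_t\nu$ gives $\|p_t\|_q^q\ge b(2t)^\alpha$. By \eqref{eq:analytic},
\[
 \|p_t\|_q^q\lesssim t^{-q}g_{1/t}(o)^\alpha\|g_{1/t}\|_1\le\bar b(t)^\alpha .
\]
Minkowski's inequality gives
$\|\bar b\|_{L^\alpha}\le\Gamma(1-1/\alpha)\|b\|_{L^\alpha}$. Thus
$\cH_q\asymp\int b^\alpha\asymp\int\bar b^\alpha$. By
Lemma~\ref{lem:profile},
\[
 \bigl|\{t:\bar b(t)>2/v\}\bigr|\le v\cR(v)
 \le\bigl|\{t:\bar b(t)\ge1/(2v)\}\bigr| .
\]
The layer-cake formula now gives
$\int\bar b^\alpha\asymp\int_0^\infty\cR(v)v^{-\alpha}\dd v$.

The final assertion is Proposition~\ref{prop:known}(b).
\end{proof}

The examples will require an explicit upper bound.

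\begin{corollary}\label{cor:upper}
If $1<q<2$ and the graph is transient, then
$\cH_q\lesssim\int_0^\infty\nu(\{g>s\})^{2-q}\dd s$.
\end{corollary}

\begin{proof}
For $j\in\mathbb Z$ let $\pi_j(t):=\Prob_o(2^j<g(X_t)\le2^{j+1})$. Then
$\pi_j\le1$ and $\int\pi_j\le A_j:=2^{j+1}\nu(\{g>2^j\})$. Hence
$\int t^{-\alpha}\pi_j\dd t\le A_j^{1-\alpha}/(1-\alpha)$, and
\[
 \cJ_q\lesssim\sum_j2^{j\alpha}A_j^{1-\alpha}
 \lesssim\sum_j2^j\nu(\{g>2^j\})^{2-q}.
\]
The last sum is at most twice the stated integral.
\end{proof}

\subsection{Proof of the capacity--volume criterion}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}, except for
\textnormal{(i)}$\Rightarrow$\textnormal{(iii)}]
Proposition~\ref{prop:known}(b) gives (ii)$\Rightarrow$(i). Assume (iii). If
$q<2$, then $\cC(r)\ge\Cap(B_r)$ and \eqref{eq:purecap} give
\[
 \cI_\Phi\lesssim\int_1^\infty r^{3-2q}\cC(r)^{1-q}\dd r\lesssim\cH_q .
\]
If $q\ge2$, put $\varphi(s)=\Phi(s)/s$, so that
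\[
 \cI_\Phi=\int_1^\infty M(2r)^{2-q}\,
 \frac{\varphi(\Theta(r))}{\cC(r)}\frac{\dd r}r .
\]
For $q=2$, Lemma~\ref{lem:series} and $\cR\le g(o)=2\cH_2$ give (ii). For
$q>2$, write $M(2r)^{2-q}=(q-2)\int_{M(2r)}^\infty v^{1-q}\dd v$. By
Tonelli's theorem, Lemma~\ref{lem:series} and \eqref{eq:profile},
\[
 \cI_\Phi=(q-2)\int_0^\infty v^{1-q}
 \int_{\{r\ge1:\,M(2r)\le v\}}
 \frac{\varphi(\Theta(r))}{\cC(r)}\frac{\dd r}r\dd v
 \lesssim\int_0^\infty\frac{\cR(v)}{v^{q-1}}\dd v\lesssim\cH_q .
\]
For bounded $\rho$ the same argument applies with $\varphi\equiv1$.
\end{proof}

\section{Converse and sharpness examples}\label{sec:converse}

In the first two subsections $q>2$, and $\alpha':=\alpha/(\alpha-1)$.

\subsection{A trace inequality for hitting densities}

Let $P_t^o$ be the semigroup on $V\setminus\{o\}$ of the walk killed at $o$,
and let $-L^o$ be its generator. Put
\[
 k_0(x):=\mu_{ox}/\nu(x),\qquad k_r:=P^o_rk_0 .
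\]
For $x\ne o$, the function $r\mapsto k_r(x)$ is the density of the hitting
time of $o$ under $\Prob_x$. Therefore
\begin{equation}\label{eq:renewal}
 \int_0^\infty k_r(x)\dd r\le1,\qquad
 p_s(x)=\int_0^sb(s-r)k_r(x)\dd r .
\end{equation}
Taking Laplace transforms, we find that
$h_\lambda:=\int_0^\infty e^{-\lambda r}k_r\dd r$ equals
$g_\lambda/g_\lambda(o)$ on $V\setminus\{o\}$. Thus
\begin{equation}\label{eq:h}
 0\le h_\lambda\le1,\qquad \|h_\lambda\|_1\le\frac1{\lambda g_\lambda(o)} .
\end{equation}

\begin{lemma}\label{lem:trace}
For $s>0$ define $F_s(o):=0$ and
\[
 F_s(x):=\int_{s/2}^s(s-r)^{-1/\alpha}k_r(x)\dd r,\qquad x\ne o .
\]
On every weighted graph,
\[
 \ip{F_s^\alpha}{f^2}\le C_q\,\cE_{1/s}(f),\qquad f\in\ell_0(V).
\]
\end{lemma}

\begin{proof}
Write $F=F_s$ and $\lambda=1/s$. The function $F$ is bounded, because
$k_r\le\|k_0\|_\infty$. Let $\bn:=\sum_y\mu_{oy}\Prob_y$, with paths killed at
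$o$. This is a finite measure, and by symmetry
$\bn(X_r=x)=k_r(x)\nu(x)$.

\emph{Step 1: a second-moment estimate.} Fix a finite set
$A\subset V\setminus\{o\}$, and put $I:=\ip{F^\alpha}{\1_A}$ and
$W:=F^{\alpha-1}\1_A$. We truncate as in Hedberg \cite{Hedberg72}: let
$\chi(r,x)$ be the indicator of the condition $(s-r)^{1/\alpha}F(x)\le2$, and
set
\[
 Z:=\int_{s/2}^s(s-r)^{-1/\alpha}\,W(X_r)\,\chi(r,X_r)\dd r .
\]
By \eqref{eq:renewal}, the times $r$ with $\chi(r,x)=0$ contribute at most
$F(x)/2$ to the integral defining $F(x)$. Hence $\bn[Z]\ge I/2$.

Let $W^*:=\sup_{t>0}P_t^oW$. If $\chi(r,x)=1$, then
\[
 W(x)\int_r^s(s-t)^{-1/\alpha}P^o_{t-r}W(x)\dd t
 \le\alpha'(s-r)^{1/\alpha'}W(x)W^*(x)
 \le\alpha'2^{\alpha-1}\1_A(x)W^*(x).
\]
Write $Z^2$ as twice an integral over $r<t$, and apply the Markov property at
time $r$. Together with H\"older's inequality and \eqref{eq:stein}, this gives
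\[
 \bn[Z^2]\le\alpha'2^\alpha\ip{F\1_A}{W^*}
 \lesssim\|F\1_A\|_\alpha\|W\|_{\alpha'}=I .
\]
Since $\bn[Z]^2\le\bn(Z>0)\,\bn[Z^2]$, we conclude that
\begin{equation}\label{eq:hit}
 \ip{F^\alpha}{\1_A}\lesssim
 \bn\bigl(X_r\in A\text{ for some }r\in[s/2,s]\bigr).
\end{equation}

\emph{Step 2: two bounds for this event.} First, the event in \eqref{eq:hit}
requires survival until time $s/2$, so its measure is at most
$\|k_{s/2}\|_1$. As $\|k_r\|_1$ is nonincreasing,
$\|k_{s/2}\|_1\lesssim\lambda\|h_\lambda\|_1$. By \eqref{eq:h}, and since $A$
is arbitrary,
\begin{equation}\label{eq:total}
 \|F\|_\alpha^\alpha\lesssim1/g_\lambda(o).
\end{equation}

Second, let $\phi\in\ell_0(V)$ satisfy $\phi=1$ on $A$ and $\phi(o)=0$. Take a
finite set $U$ with $\supp\phi\subset U\subset V\setminus\{o\}$, and put
\[
 \psi(y):=\E_y\bigl[e^{-\lambda\tau_A};\ \tau_A<\tau_{V\setminus U}\bigr],
\]
where $\tau$ denotes hitting times. This function minimizes $\cE_\lambda$
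among the functions that equal $1$ on $A$ and vanish off $U$. Since
$\1_U-\psi$ is supported in $U\setminus A$,
\[
 \cE_\lambda(\phi)\ge\cE_\lambda(\psi)=\cE_\lambda(\psi,\1_U)
 \ge\sum_y\mu_{oy}\psi(y).
\]
Letting $U\uparrow V\setminus\{o\}$ gives
$\cE_\lambda(\phi)\ge\bn[e^{-\lambda\tau_A}]\ge e^{-1}\bn(\tau_A\le s)$. Hence
\begin{equation}\label{eq:isocap}
 \ip{F^\alpha}{\1_A}\lesssim\cE_\lambda(\phi).
\end{equation}

\emph{Step 3: Maz'ya's truncation \cite{Mazya}.} Given $f\in\ell_0(V)$, put
$f_1:=(|f|-|f(o)|)_+$ and $\phi_j:=\min\{(f_1-2^j)_+,2^j\}$ for
$j\in\mathbb Z$. The $\phi_j$ are nonnegative and sum to $f_1$, and their
increments along any edge have a common sign. Consequently
$\sum_j\cE_\lambda(\phi_j)\le\cE_\lambda(f_1)\le\cE_\lambda(f)$. Apply
\eqref{eq:isocap} to $A_j=\{f_1\ge2^{j+1}\}$ and $2^{-j}\phi_j$:
\[
 \ip{F^\alpha}{f_1^2}\le\sum_j4^{j+2}\ip{F^\alpha}{\1_{A_j}}
 \lesssim\cE_\lambda(f).
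\]
Finally $f^2\le2f_1^2+2f(o)^2$, and
$f(o)^2\|F\|_\alpha^\alpha\lesssim\cE_\lambda(f)$ by \eqref{eq:repro} and
\eqref{eq:total}.
\end{proof}

\subsection{Existence without a heat-kernel bound}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
In this proof, constants may depend on the graph, on $o$ and on $q$.

\emph{Step 1: \eqref{eq:diniR} implies \eqref{eq:dinib}.} Let
$\sigma(v):=\sup_{w\ge v}w^{1-\alpha}\cR(w)$. This function is positive and,
by \eqref{eq:diniR}, decreases to $0$. For large $t$ put
$v:=(t/\sigma(t^{1/\alpha}))^{1/\alpha}$. Then $v\ge t^{1/\alpha}$, so
$\cR(v)\le\sigma(t^{1/\alpha})v^{\alpha-1}=t/v$. Lemma~\ref{lem:profile} gives
$b(t)\le2\bar b(t)\le4/v$. In other words,
$t\,b(t)^\alpha\le4^\alpha\sigma(t^{1/\alpha})$, and \eqref{eq:dinib} follows.

From now on assume \eqref{eq:dinib}, and let
$\eps_0(t):=\sup_{s\ge t}s\,b(s)^\alpha$. This function is bounded on
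$(0,\infty)$.

\emph{Step 2: a form bound for $p_s^\alpha$.} Let $m=4\alpha'$. We have
$k_r=(r^{-1}+L^o)P_r^oh_{1/r}$. Using $\inf\nu>0$, \eqref{eq:stein},
\eqref{eq:h} and $g_{1/r}(o)\ge g_1(o)$, we get
\[
 \|k_r\|_\infty\lesssim\|k_r\|_m\lesssim r^{-1}\|h_{1/r}\|_m
 \lesssim r^{-1+1/m},\qquad r\ge1 .
\]
Let $s\ge4$, and split the integral for $p_s(x)$ in \eqref{eq:renewal} at
$s/2$ and at $s-\sqrt s$. Since $b(t)\le(\eps_0(t)/t)^{1/\alpha}$,
\[
 p_s(x)\le b(s/2)+\eps_0(\sqrt s)^{1/\alpha}F_s(x)
 +Cs^{-1+1/m}s^{1/(2\alpha')} .
\]
This also holds for $x=o$. The $\alpha$-th power of the first term is at most
$2\eps_0(\sqrt s)/s$, and that of the last term is a multiple of
$s^{-1-(\alpha-1)/4}$. Lemma~\ref{lem:trace} now gives
\begin{equation}\label{eq:form}
 \ip{p_s^\alpha}{f^2}\le\eps(s)\Bigl(\cE(f)+\frac1s\|f\|_2^2\Bigr),
 \qquad s\ge4,\quad f\in\ell_0(V),
\end{equation}
where $\eps(s):=C(\eps_0(\sqrt s)+s^{-\delta})$ with $C\ge1$ and
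$\delta=\min\{1,(\alpha-1)/4\}$. The function $\eps$ is nonincreasing,
$\eps(s)\ge1/s$, and $\int^\infty\eps(s)\dd s/s<\infty$. Put $T_j:=4^{2^j}$
for $j\ge0$, so that $T_{j+1}=T_j^2$. Then
\begin{equation}\label{eq:blocks}
 \sum_{j\ge1}\eps(T_j)\log T_j
 \le2\int_4^\infty\eps(s)\frac{\dd s}s<\infty .
\end{equation}

\emph{Step 3: a Feynman--Kac bound on each time block.} Define
\begin{gather*}
 W_j(s,x):=\frac{p_s(x)^\alpha}{\eps(T_j)}\,
 \1\bigl\{T_j\le s<T_{j+1},\ p_s(x)\ge T_j^{-3}\bigr\},\\
 u_j(t,x):=\frac1{\nu(x)}\,
 \E_o\Bigl[\exp\Bigl(\int_0^tW_j(s,X_s)\dd s\Bigr);\ X_t=x\Bigr].
\end{gather*}
Then $W_j\le CT_j$, and $u_j(t)=p_t$ for $t\le T_j$. If the walk is killed
outside a finite set $D$, with $W_j$ unchanged, the resulting function $u$
solves $\partial_tu=\Delta u+W_ju$ in $D$ for almost every $t$. By
\eqref{eq:form},
\[
 \frac{\dd}{\dd t}\|u\|_2^2=-2\cE(u)+2\ip{W_j}{u^2}\le\frac2t\|u\|_2^2
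 \qquad\text{for a.e. }t\in[T_j,T_{j+1}].
\]
Letting $D\uparrow V$, we get $\|u_j(t)\|_2\le T_j\|p_{T_j}\|_2$ on this
interval. Since $\inf\nu>0$, it follows that $u_j\le CT_j$ there. On the
support of $W_j$ we have $1\le T_j^3p_s$, and hence
\[
 (W_ju_j)(s)\le CT_j^5\,p_s\,\1_{[T_j,T_{j+1})}(s).
\]
Duhamel's formula and the identity $P_{t-s}p_s=p_t$ give, for \emph{all}
$t>0$,
\begin{equation}\label{eq:FK}
 u_j(t)=p_t+\int_0^tP_{t-s}\bigl((W_ju_j)(s)\bigr)\dd s\le CT_j^7\,p_t .
\end{equation}

\emph{Step 4: the supersolution.} Let $\E^{t,x}$ denote $\E_o$ conditioned on
$X_t=x$. By Jensen's inequality and \eqref{eq:FK},
\[
 \E^{t,x}\int_0^tW_j(s,X_s)\dd s\le\log\frac{u_j(t,x)}{p_t(x)}
 \le C\log T_j .
\]
On $[T_j,T_{j+1})$ we have $p_s^\alpha\le\eps(T_j)W_j+T_j^{-3}$. Therefore,
uniformly in $t$ and $x$,
\[
 \E^{t,x}\int_0^tp_s(X_s)^\alpha\dd s
 \le\frac4{\nu(o)^{\alpha}}
 +\sum_{j\ge0}\bigl(C\eps(T_j)\log T_j+T_j^{-1}\bigr)=:B,
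\]
and $B<\infty$ by \eqref{eq:blocks}. By the Markov property, this says that
\begin{equation}\label{eq:KV}
 z(t,x):=\int_0^tP_{t-s}(p_s^q)(x)\dd s\le B\,p_t(x).
\end{equation}
We conclude from \eqref{eq:KV} in the manner of \cite{BC98,KV99}. The source
$p_s^q$ is bounded and pointwise continuous in $s$, and the graph is locally
finite. So $z$ is $C^1$ in $t$ and $(\partial_t-\Delta)z=p_t^q$. With
$c=B^{-q/\alpha}$, the positive function $cz$ satisfies
\[
 (\partial_t-\Delta)(cz)=c\,p_t^q=(cBp_t)^q\ge(cz)^q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
(a) Necessity follows from Theorem~\ref{thm:energy}. If the integral
converges, the monotone function must be nonincreasing. It is then comparable
to the envelope in \eqref{eq:diniR}, and Theorem~\ref{thm:converse} applies.

(b) If $q>q_F$, then $v^{2-q}\cR(v)$ decays like a power of $v$, so
\eqref{eq:diniR} holds. If $2<q<q_F$, then $v^{2-q}\cR(v)$ is unbounded as
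$v\to\infty$. Since
$\int_v^\infty\cR(w)w^{1-q}\dd w\ge v^{2-q}\cR(v)/(q-2)$, we get
$\cH_q=\infty$. If $q\le2$, then $g\equiv\infty$ gives $\cH_q=\infty$ by
Theorem~\ref{thm:energy}(a),(b).

(c) Here $\cR\le g(o)<\infty$, so \eqref{eq:diniR} holds.
\end{proof}

\subsection{Arbitrary weighted half-lines}

\begin{proof}[Proof of Theorem~\ref{thm:halfline}]
Let $o=0$ and $S:=\sum_nR_nM_n^{2-q}$. The kernel $p_t(n)$ is nonincreasing
in $n$; compare \cite{KLW13}. Indeed, work in $D=\{0,\dots,n_0\}$. The
currents $j_n:=(p_t(n)-p_t(n+1))/R_n$ satisfy
\[
 R_nj_n'=\frac{j_{n-1}-j_n}{\nu(n)}+\frac{j_{n+1}-j_n}{\nu(n+1)},
\]
where $j_{-1}=0$ and the last term is omitted for $n=n_0$. This system is
cooperative and has nonnegative initial data, so $j_n\ge0$.

Thus $\|p_t\|_\infty=b(t)$. By Proposition~\ref{prop:known}, it is enough to
show that $S$, $\cH_q$ and $\int b^\alpha$ are finite simultaneously. For
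$q>2$ this follows from \eqref{eq:profile} and
$\cR(v)=\sum_{M_n\le v}R_n$. For $q=2$ we have $2\cH_2=\int b=S$.

Let $q<2$. If $S<\infty$, then $g(n)=\sum_{k\ge n}R_k<\infty$, and
Corollary~\ref{cor:upper} gives $\cH_q\lesssim S$.

Next, $b(2t)=\|p_t\|_2^2\le b(t)^{1-\alpha}\|p_t\|_q^q$. By H\"older's
inequality,
\[
 \frac12\int_0^Tb^\alpha\le\int_0^Tb(2t)^\alpha\dd t
 \le\Bigl(\int_0^Tb^\alpha\Bigr)^{1-\alpha}\cH_q^\alpha ,
\]
and hence $\int b^\alpha\lesssim\cH_q$.

Finally, let $\tau$ be the hitting time of $n+1$. Then
\[
 t_n:=\E_0\tau=\sum_{k\le n}R_kM_k=\max_{x\le n}\E_x\tau .
\]
The Markov property gives $\E_0\tau^2\le2t_n^2$, so
$\Prob_0(\tau>t_n/2)\ge1/8$ by the Paley--Zygmund inequality. It follows that
$b(t)M_n\ge\Prob_0(X_t\le n)\ge1/8$ for $t\le t_n/2$. With $t_{-1}=0$,
\[
 \int_0^\infty b^\alpha\ge\sum_n\frac{t_n-t_{n-1}}{2(8M_n)^\alpha}
 =\frac S{2\cdot8^\alpha}.\qedhere
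\]
\end{proof}

\subsection{Optimality of the gauges}

\begin{proof}[Proof of \textnormal{(i)}$\Rightarrow$\textnormal{(iii)} in
Theorem~\ref{thm:gauge}]
Suppose that (iii) fails. We construct a half-line by choosing its volumes
$1=M_0<M_1<\cdots$ inductively. Give the edge $\{k,k+1\}$ the resistance and
length
\[
 R_k:=2^{-k}M_k^{q-2},\qquad
 \rho_k:=\tfrac12(R_kM_k)^{1/2}=\tfrac12\bigl(2^{-k}M_k^\alpha\bigr)^{1/2}.
\]
Whatever the choice, \eqref{eq:ineq} is solvable by
Theorem~\ref{thm:halfline}. The distance $d_k:=d(0,k)$ depends only on
$M_0,\dots,M_{k-1}$. For $k\ge1$ we take $M_k$ so large that
$M_k\ge2M_{k-1}$ and $\rho_k\ge2d_k+2$. The metric is then proper. It is
adapted because $(M_k+M_{k-1})/4\le M_k-M_{k-1}$, where $M_{-1}=0$. Let
$k\ge2$.

If $q\ge2$, consider $d_k\le r<\rho_k/2$. Here $B_r=B_{2r}=\{0,\dots,k\}$ and
$\Theta(r)=R_kM_k/r^2$. These radii contribute to $\cI_\Phi$ the amount
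\[
 2^{-k-1}\int_{16}^{4\rho_k^2/d_k^2}\frac{\Phi(s)}{s^2}\dd s,
\]
which exceeds $1$ if $M_k$ is large enough.

If $q<2$, consider $d_k/2\le r<d_k$. Here $B_r=\{0,\dots,k-1\}$ and
$B_{2r}=\{0,\dots,k\}$, so $\Theta(r)\ge s_k:=M_kR_{k-1}/d_k^2$. Once
$s_k\ge1$, these radii contribute at least
\[
 \tfrac38d_k^2M_k^{-\alpha}\Phi(s_k)
 =\tfrac38d_k^{2-2\alpha}R_{k-1}^\alpha\,\frac{\Phi(s_k)}{s_k^\alpha}.
\]
This exceeds $1$ for suitable, arbitrarily large, values of $M_k$.

In either case the intervals of radii are disjoint. So we can arrange that
$\cI_\Phi=\infty$, and (i) fails.
\end{proof}

\subsection{Finite heat energy without solutions}

We attach biased paths to a half-line. They add little volume, but a walk
started at the tip of such a path reaches its base at an almost deterministic
time.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Take a ray $o=z_0,z_1,\dots$ with $\nu(z_k)=m_k$ and with resistance $R_k$ on
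$\{z_k,z_{k+1}\}$. Put $w_k:=R_km_k$, and assume that $m_{k+1}\ge2m_k$ and
$w_{k+1}\ge2w_k$. Given integers $n_k\to\infty$, let
$\delta_k:=w_k/\sqrt{n_k}$. Attach at $z_k$ a path
$z_k=y_0,y_1,\dots,y_{n_k}$ with
\[
 \nu(y_i)=2^{-i}m_k,\qquad \mu_{y_{i-1}y_i}=2^{-i}m_k/\delta_k .
\]
The lengths $\frac12\sqrt{w_k}$ on $\{z_k,z_{k+1}\}$ and
$\frac12\sqrt{\delta_k}$ on the edges of the $k$-th path are adapted, and
their path metric is proper.

Let $D_k$ consist of $z_0,\dots,z_k$ and their paths, so that
$\nu(D_k)\le4m_k$. We have $\cR(v)\le\sum_{m_k\le v}R_k$, and
$g=\sum_{j\ge k}R_j$ on the $k$-th path. Theorem~\ref{thm:energy}(b),(c) and
Corollary~\ref{cor:upper} therefore give, for every $q>1$,
\begin{equation}\label{eq:treeH}
 \cH_q\lesssim\sum_kR_km_k^{2-q}.
\end{equation}

Fix a large $k$, and let $\tau$ be the hitting time of $z_k$ from the tip
$x=y_{n_k}$. It is the sum of the $n_k$ independent passage times from $y_i$
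to $y_{i-1}$. During such a passage, the expected time spent at $y_j$,
$j\ge i$, is $2^{i-j}\delta_k$. So each passage time has mean in
$[\delta_k,2\delta_k]$. By the Markov property its second moment is at most
\[
 2\sum_{j\ge i}2^{i-j}\delta_k\cdot2(j-i+1)\delta_k\le16\delta_k^2 .
\]
Thus $t_k:=\E_x\tau\ge\sqrt{n_k}\,w_k$ and
$\operatorname{Var}\tau\le16w_k^2$. Chebyshev's inequality gives
$\Prob_x(|\tau-t_k|\le8w_k)\ge3/4$.

Let $\phi(t)$ be the Dirichlet heat kernel of $D_k$ between $z_k$ and $o$, and
let $G$ be the Green kernel of $D_k$. Since $G(z_k,\cdot)=R_k$ on $D_k$, we
have $\int_0^\infty\phi=R_k$ and
\[
 \int_0^\infty t\phi(t)\dd t=\sum_yG(z_k,y)G(y,o)\nu(y)
 =R_k\sum_{j\le k}R_j\nu(D_j)\le8R_kw_k .
\]
Hence $\int_0^{16w_k}\phi\ge R_k/2$. The strong Markov property gives
$p_t(x)\ge\E_x[\phi(t-\tau);\tau\le t]$, so
\[
 \int_{t_k-8w_k}^{t_k+24w_k}p_t(x)\dd t\ge\frac38R_k .
\]
Therefore $p_t(x)\ge3/(256m_k)$ at some time $t\ge(\sqrt{n_k}-8)w_k$. By
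Lemma~\ref{lem:necessary}, inequality \eqref{eq:ineq} is not solvable if
\begin{equation}\label{eq:treeN}
 \sqrt{n_k}\,R_km_k^{2-q}\longrightarrow\infty .
\end{equation}

For (a), take
\[
 n_k=16^k,\qquad m_k=2^{Kn_k},\qquad R_k=2^{-k}m_k^{q-2},
 \qquad K=\max\{1,1/\alpha\}.
\]
The growth assumptions hold and $\nu\ge1$. The series in \eqref{eq:treeH}
converges, while the expression in \eqref{eq:treeN} equals $2^k$.

For (b), take $n_k=4^{k^2}$, $m_k=4^k$ and $R_k=2^{-k}$. Then $\cR\le2$, and
\eqref{eq:treeN} holds for every $q>1$.
\end{proof}

\end{document}
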